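\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\newtheorem{ex}[df]{Example}
\theoremstyle{plain}
\newtheorem{prop}[df]{Proposition}
\newtheorem{thm}[df]{Theorem}
\newtheorem{lm}[df]{Lemma}
\newtheorem{cor}[df]{Corollary}
\newtheorem{fact}[df]{Fact}
\newtheorem{question}{Question}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}
\newtheorem{rk}[df]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\SXF}{\mathrm{SXF}}
\newcommand{\ACFG}{\mathrm{ACFG}}
\newcommand{\NSOP}{\mathrm{NSOP}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\acl}{\mathrm{acl}}
\newcommand{\tp}{\mathrm{tp}}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
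\def\ind{\mathop{\mathpalette\Ind{}}\nolimits}

\title[Tame fields that are not virtually large]{Model complete, decidable and $\NSOP_1$ fields that are not virtually large}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the generic theory $\SXF$ of fields of characteristic $0$ over which, for every $n$, a certain curve $U_n$ has no point of degree at most $n$. This theory is model complete in the language of rings, has a decidable completion, and is $\NSOP_1$. No finite extension of a model is large, so logical tameness does not imply virtual largeness. We identify Kim-independence in $\SXF$ with a weak independence relation analogous to the one of $\ACFG$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A field is \emph{large} if every smooth curve over it with a rational point has infinitely many~\cite{Pop}. It is \emph{virtually large} if one of its finite extensions is large. Several conjectures on tame fields are known under this hypothesis. Virtually large stable fields are separably closed~\cite{JTWY}, and virtually large rosy fields, in particular simple ones, are bounded~\cite{PW,KMW}. It is therefore natural to ask whether an infinite field with a tame theory must be virtually large. In July 2026, Kaplan, Matthews and Walsberg~\cite{KMW} recorded that all known examples are. The generic fields closest to our subject are
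\textit{
\begin{enumerate}
\item the $\omega$-free PAC fields~\cite{Cha};
\item the curve-excluding fields of Johnson and Ye~\cite{JY};
\item the fields of Szachniewicz and Ye~\cite{SY}, which exclude a hyperbolic and geometrically indecomposable variety.
\end{enumerate}}
\noindent The fields in \textit{(1)} are large and $\NSOP_1$. Those in \textit{(2)} and \textit{(3)} are model complete and $\NSOP_4$. Some of those in \textit{(2)} are decidable and not large, which answered a question of Junker and Koenigsmann~\cite{JK}. However, in \textit{(2)} and \textit{(3)} every proper finite extension is PAC, hence large. We construct fields in which the failure of largeness survives all finite extensions.

\begin{mainthm}
There is a consistent, recursively axiomatised theory $\SXF$ of fields of characteristic $0$, in the language of rings, with the following properties.
\begin{enumerate}
\item No model of $\SXF$ is virtually large.
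\item $\SXF$ is model complete, and in its models $\acl$ is the relative field-theoretic algebraic closure.
\item The models in which $\Q$ is relatively algebraically closed have a complete decidable theory.
\item Every completion of $\SXF$ is $\NSOP_1$.
\end{enumerate}
\end{mainthm}

The method for \textit{(4)} has a parallel in d'Elb\'ee's study of $\ACFG$, the theory of algebraically closed fields of positive characteristic with a generic additive subgroup $G$~\cite{dE}. There, two algebraically independent closed sets $A$ and $B$ are \emph{weakly independent} if $G$ is as small as possible on $A+B$. Nothing is required on the rest of $\ol{AB}$. Three such pairs can be amalgamated because the pairwise closures $\ol{AB}$, $\ol{AC}$, $\ol{BC}$ satisfy only the obvious additive relations. Here $G$ corresponds to the subfield $K$ of $\ol K$ and the sum to the compositum, which gives the relation used by Chatzidakis for \textit{(1)}. Our constraint is not additive at first sight. But a point of small degree gives a divisor, and on a curve of large gonality this divisor is determined by its class. So the additive part of the argument can be carried out in a Jacobian.

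In Section~\ref{sec_gen} we define $\SXF$ and prove \textit{(1)}--\textit{(3)}. The theory excludes open subsets of infinitely many symmetric powers of curves, whence its name. An explicit height bound shows that only finitely many of them matter for each axiom, and Merel's theorem supplies the arithmetic input. The form of the axioms and the description of types follow~\cite{JY,SY}.

Section~\ref{sec_three} contains no model theory. It shows that a point of small degree over $\ol{AB}\cdot\ol{AC}\cdot\ol{BC}$ lies in one of the three factors.

In Section~\ref{sec_ind} we deduce the independence theorem for weak independence, prove \textit{(4)}, and describe Kim-independence. We also show that $\SXF$ is not simple, so the conjectures on stable and simple fields are not affected.

\medskip
\noindent\textbf{Conventions and notations.} All fields have characteristic $0$ and lie in one big algebraically closed field. We write $\ol A$ for the algebraic closure of $A$, $\Gal(A)$ for its absolute Galois group, and $AB$ for a compositum. \emph{Free} means algebraically independent. Varieties are geometrically integral. The \emph{degree} of a point $P$ over $A$ is $[A(P):A]$. A \emph{Fermat curve} is a curve $x^m+y^m=1$. The following facts are used without mention.
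\begin{itemize}
\item If $F/A$ is regular, a point algebraic over $A$ has the same degree over $F$ as over $A$.
\item If $A$ and $B$ are regular and free over $E$, they are linearly disjoint over $E$, and $AB$ is regular over $A$ and over $B$.
\end{itemize}

\section{Generalities on $\SXF$}\label{sec_gen}

\subsection{The curves}

For a prime $\ell\geq 5$, let $Y_1(\ell)$ be the smooth affine curve over $\Q$ that classifies elliptic curves with a point of order $\ell$. Its completion has a rational cusp, and the map $j:Y_1(\ell)\to\mathbb A^1$ is unramified outside $\{0,1728\}$. It also has a finite map over $\Q$ onto an open subset of the modular curve $X_0(\ell)$, whose Jacobian is denoted by $J_0(\ell)$.

\begin{fact}\label{fact_mod}
\begin{enumerate}
\item (Merel~\cite{Mer}.) If an elliptic curve over a number field of degree $d>1$ has a rational point of prime order $\ell$, then $\ell<d^{3d^2}$.
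\item (Abramovich~\cite{Abr}.) The geometric gonality of $X_0(\ell)$ is at least $7\ell/800$.
\item Over any algebraically closed field, every rational map from a Fermat curve to $J_0(\ell)$ is constant.
\end{enumerate}
\end{fact}

For \textit{(3)}, recall that Jacobians of Fermat curves have complex multiplication~\cite{KoR}, hence potentially good reduction everywhere~\cite{ST}. On the other hand, $J_0(\ell)$ has purely toric reduction at $\ell$~\cite{DR}. So they have no common isogeny factor over $\ol\Q$, nor over any algebraically closed extension.

For $n\geq 1$, let $\ell_n$ be the least prime greater than $(n+1)^{3(n+1)^2}$. The gonality of $X_0(\ell_n)$ is greater than $2n$. Hence, over any field:
\begin{equation}\label{eq_gon}
\text{linearly equivalent effective divisors of degree $\leq 2n$ on $X_0(\ell_n)$ are equal.}
\end{equation}
The use of gonality to control points of small degree is classical, see for instance~\cite{Fre}.

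Embed $Y_1(\ell_n)$ in an affine space over $\Q$, with $j$ as one of the coordinates. Let $e$ be the sum of the degrees of the coordinate functions. For an integer $N$, to be chosen below, put
$$U_n=\{(p,y)\in Y_1(\ell_n)\times\mathbb A^1 \mid y^N=j(p)^N+1\}.$$
The function $j^N+1$ has simple zeros on $Y_1(\ell_n)$, so $U_n$ is a smooth geometrically integral curve. Let $C_n$ be its smooth completion. It has three properties that we need.
\begin{itemize}
\item It has a $\Q$-point. Indeed $z=y/j$ satisfies $z^N=1+j^{-N}$, and $z=1$ is a simple root of this equation at a rational cusp.
\item It dominates a Fermat curve of degree $N$ over $\ol\Q$, so its genus $g_n$ is at least $(N-1)(N-2)/2$.
\item The sum $e_n$ of the degrees of the coordinate functions of $U_n$ is at most $2Ne$.
\end{itemize}
Put $\gamma_1=1$, and $\gamma_n=n+g_1$ for $n\geq2$. Choose $N\geq 3$ least with $(N-1)(N-2)/2\geq 1+2nNe+n\gamma_n$. Then
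\begin{equation}\label{eq_genus}
g_n-1-ne_n\geq n\gamma_n .
\end{equation}
Equations for $Y_1(\ell)$ can be computed from the Tate normal form. So $e_n$ and equations for $U_n$ can be computed from $n$.

The next lemma is an elementary function field version of the comparison between height and discriminant in~\cite{Voj}.

\begin{lm}[Height bound]\label{lm_height}
Let $k$ be algebraically closed and let $F/k$ be a function field in one variable, of genus $g$. Let $P\in U_n(\ol F)\setminus U_n(k)$ have degree at most $n$ over $F$. Then $\gamma_n\cdot[F(P):k(P)]\leq g$.
\end{lm}

\begin{proof}
Let $d=[F(P):F]$ and $m=[F(P):k(P)]$, and let $g'$ be the genus of $F(P)$. A general $k$-linear combination $u$ of the coordinates of $P$ is nonconstant and generates $F(P)$ over $F$. We have $[F(P):k(u)]\leq me_n$. Castelnuovo's inequality~\cite[Theorem 3.11.3]{Sti}, applied to $F(P)=F\cdot k(u)$, gives
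$$g'\leq dg+(d-1)(me_n-1)\leq ng+nme_n .$$
As $k(P)$ is the function field of $C_n$, the Riemann--Hurwitz formula gives $g'-1\geq m(g_n-1)$. Thus $m(g_n-1-ne_n)\leq ng$, and we conclude by~\eqref{eq_genus}.
\end{proof}

\begin{df}
A field $K$ is \emph{admissible} if, for every $n\geq1$, the curve $U_n$ has no point of degree at most $n$ over $K$. A variety $V$ over an admissible field $K$ is \emph{admissible} if $K(V)$ is.
\end{df}

Admissibility says that $U_n(K[x]/(f))=\emptyset$ for all $n$ and all monic $f$ of degree between $1$ and $n$. It is therefore expressed by a recursive set $T$ of universal sentences. In particular it passes to subfields and to unions of chains.

\begin{prop}\label{prop_nvl}
\begin{enumerate}
\item $\Q$ is admissible.
\item A purely transcendental extension of an admissible field is admissible.
\item An admissible field is not virtually large.
\end{enumerate}
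\end{prop}

\begin{proof}
\textit{(1)} A point of $U_n$ of degree at most $n$ gives a point of $Y_1(\ell_n)$ over a number field of degree between $2$ and $n+1$. This contradicts Fact~\ref{fact_mod} \textit{(1)}.

\textit{(2)} Let $K$ be admissible. By Lemma~\ref{lm_height} with $g=0$, a point of $U_n$ of degree at most $n$ over $K(t)$ is algebraic over $K$. It then has degree at most $n$ over $K$, which is impossible.

\textit{(3)} Let $K$ be admissible and $[L:K]=n$. Then $U_n(L)$ is empty, so $C_n(L)$ is finite. It is not empty, so $L$ is not large.
\end{proof}

\subsection{Amalgamation}

\begin{lm}\label{lm_two}
Let $A$ and $B$ be algebraically closed fields, free over an algebraically closed subfield $k$. Let $P$ be a point of $X_0(\ell_n)$ or of $U_n$, of degree at most $n$ over $AB$. Then $P$ is defined over $A$ or over $B$.
\end{lm}

\begin{proof}
The map $U_n\to X_0(\ell_n)$ has finite fibres and does not increase degrees. So we may assume that $P$ lies on $X=X_0(\ell_n)$. Let $J=J_0(\ell_n)$, and identify divisor classes of a given degree with points of $J$ by means of a point of $X(k)$.

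Let $D$ be the sum of the conjugates of $P$ over $AB$, so that $[D]\in J(AB)$. A rational map from a product of two varieties to an abelian variety is a sum of maps defined on the factors~\cite[II.1, Theorem 3]{Lan}. Hence $[D]=\alpha+\beta$ with $\alpha\in J(A)$ and $\beta\in J(B)$.

Take copies $A'$ and $B'$ of $A$ and $B$ over $k$ such that the four fields are free over $k$. The isomorphisms from $AB$ onto $A'B$, $AB'$ and $A'B'$ send $D$ to divisors $D_1$, $D_2$ and $D_3$, of classes $\alpha'+\beta$, $\alpha+\beta'$ and $\alpha'+\beta'$. By~\eqref{eq_gon} we have $D+D_3=D_1+D_2$. So $P$ occurs in $D_1$ or in $D_2$. It is therefore defined over $\ol{AB}\cap\ol{A'B}=B$ or over $\ol{AB}\cap\ol{AB'}=A$.
\end{proof}

\begin{prop}\label{prop_amalg}
If $A$ and $B$ are admissible, and are regular and free over $E$, then $AB$ is admissible.
\end{prop}

\begin{proof}
A point of $U_n$ of degree at most $n$ over $AB$ has degree at most $n$ over $\ol A\,\ol B$. By Lemma~\ref{lm_two} it is algebraic over one of the two fields, say $A$. As $AB/A$ is regular, it has degree at most $n$ over $A$, a contradiction.
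\end{proof}

\subsection{Axioms and types}

For an absolutely irreducible polynomial $f(t_1,\dots,t_r,s)$ in which $s$ occurs, let $V_f$ be the hypersurface $f=0$. Every variety of positive dimension is birational to some $V_f$.

\begin{lm}\label{lm_def}
Given $r,\delta\geq1$, one can compute a formula $\theta_{r,\delta}$ of the language of rings with the following property. If $K$ is admissible and $f\in K[t_1,\dots,t_r,s]$ is as above, of degree at most $\delta$, then $V_f$ is admissible if and only if the coefficients of $f$ satisfy $\theta_{r,\delta}$ in $K$.
\end{lm}

\begin{proof}
Let $v=(t,s)$ be a generic point of $V_f$ over $K$. Suppose that $P\in U_n$ has degree at most $n$ over $K(v)$, and let $\Gamma$ be the locus of $(v,P)$ over $K$.

\begin{claim}
We have $n\leq\delta^2$, and the degree of $\Gamma$ is at most a number $b$ that can be computed from $r$, $\delta$ and $n$.
\end{claim}

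\begin{proof}[Proof of the claim]
Put $K_i=K(t_h\mid h\neq i)$, $k_i=\ol{K_i}$ and $F_i=k_i(t_i,s)$. Then $F_i/k_i$ is the function field of a plane curve of degree at most $\delta$, so its genus is at most $\delta^2$. If $P\notin U_n(k_i)$, Lemma~\ref{lm_height} gives
$$n\leq\gamma_n\leq\delta^2\quad\text{and}\quad [F_i(P):k_i(P)]\leq\delta^2 .$$
This happens for at least one $i$. Otherwise $P$ is defined over $\bigcap_i k_i=\ol K$, and then it has degree at most $n$ over $K$.

Let $z$ be a coordinate of $P$, and let $G_z\in K[t,Z]$ be irreducible with $G_z(t,z)=0$. Its degree in $Z$ is at most $n\delta$. If $z\in k_i$, then $t_i$ does not occur in $G_z$. If $z\notin k_i$, view $G_z$ as an irreducible polynomial in $t_i$ and $Z$ over $K_i$. Over $k_i$ it splits into at most $n\delta$ conjugate factors. The degree in $t_i$ of each factor is
$$[k_i(t_i,z):k_i(z)]\leq[F_i(P):k_i(z)]\leq\delta^2e_n .$$
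So $G_z$ has total degree at most $n\delta+rn\delta^3e_n$.

The common zero set of $f$ and the $G_z$ has a finite fibre over the generic point of $\mathbb A^r$, and $\Gamma$ dominates $\mathbb A^r$. Hence $\Gamma$ is a union of irreducible components of this set. B\'ezout's inequality~\cite{Hei} gives the bound.
\end{proof}

An affine algebraic set of degree at most $b$ is the zero set of the polynomials of degree at most $b$ that vanish on it~\cite{Hei}. So $\Gamma$ is defined by a list of polynomials over $K$ of degree at most $b$, and the length of the list is bounded by the dimension of the space of such polynomials. The fibre of $\Gamma$ over $v$ is the set of conjugates of $P$ over $K(v)$.

Consider the following condition on $f$ and on such a list: \emph{over a generic point of $V_f$, the zero set of the list has a nonempty fibre, which is contained in $U_n$ and has at most $n$ points}. By effective quantifier elimination in algebraically closed fields, it is expressed by a computable quantifier-free formula $\Phi_n$ in the coefficients.

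We have just seen that if $V_f$ is not admissible, then some list over $K$ satisfies $\Phi_n$ for some $n\leq\delta^2$. Conversely, such a list gives a point of $U_n$ of degree at most $n$ over $K(v)$. So we let $\theta_{r,\delta}$ say that no list satisfies $\Phi_n$ for any $n\leq\delta^2$.
\end{proof}

\begin{df}
$\SXF$ is the theory of admissible fields $K$ such that $V(K)$ is Zariski dense in $V$ for every admissible variety $V$ over $K$.
\end{df}

This is a recursively axiomatised first-order theory. We add to $T$ one axiom for each pair $r,\delta$. It says that for every $f$ as in Lemma~\ref{lm_def} satisfying $\theta_{r,\delta}$, and every nonzero $h\in K[t]$ of degree at most $\delta$, the variety $V_f$ has a $K$-point at which $h\neq0$.

\begin{thm}\label{thm_mc}
Every admissible field has a regular extension which is a model of $\SXF$. Every model of $\SXF$ is existentially closed among admissible fields. Hence $\SXF$ is the model companion of $T$.
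\end{thm}

\begin{proof}
Let $K_0$ be admissible. Given $K_i$, let $K_{i+1}$ be the compositum of free copies of the fields $K_i(V)$, for all admissible varieties $V$ over $K_i$. It is regular over $K_i$, and it is admissible by Proposition~\ref{prop_amalg}. Let $K_\omega=\bigcup_iK_i$. An admissible variety over $K_\omega$ and a nonempty open subset of it are defined over some $K_i$. The variety is admissible over $K_i$, so the open subset has a point in $K_{i+1}$. Thus $K_\omega\models\SXF$.

Now let $K\models\SXF$.

\begin{claim}
No proper finite extension $K'$ of $K$ is admissible.
\end{claim}

\begin{proof}[Proof of the claim]
Let $d=[K':K]>1$, and let $W$ be the Weil restriction of $U_1$ from $K'$ to $K$. It suffices to show that $W$ is admissible, for then $U_1(K')=W(K)\neq\emptyset$.

We have $\ol K(W)=\ol K(P_1,\dots,P_d)$, where the $P_i$ are free generic points of $U_1$. The group $\Gal(K)=\Gal(\ol K(W)/K(W))$ permutes the fields $\ol K(P_i)$ transitively. Suppose that $P\in U_n$ has degree at most $n$ over $K(W)$. It is not algebraic over $K$, as $K$ is admissible. By repeated use of Lemma~\ref{lm_two}, $P$ is algebraic over one of the fields $\ol K(P_i)$, and it has degree at most $n$ over that field.

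Lemma~\ref{lm_height} gives $\gamma_n\leq g_1$, so $n=1$. Then $P$ is defined both over $K(W)$ and over $\ol K(P_i)$. Applying $\Gal(K)$, we see that it is defined over each of $\ol K(P_1),\dots,\ol K(P_d)$. Their intersection is $\ol K$, a contradiction.
\end{proof}

By the claim, an admissible extension $L$ of $K$ is regular. So each finitely generated subextension of $L/K$ is of the form $K(V)$ with $V$ admissible. As $V(K)$ is Zariski dense, $K$ is existentially closed in $K(V)$, and hence in $L$.
\end{proof}

We call a subfield of a model of $\SXF$ \emph{closed} if it is relatively algebraically closed.

\begin{prop}\label{prop_types}
\begin{enumerate}
\item An isomorphism between closed subfields of two models of $\SXF$ is elementary.
\item Let $K\models\SXF$ be a monster model and $E$ a small closed subfield. Every small admissible regular extension of $E$ embeds over $E$ onto a closed subfield of $K$.
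\item For a subfield $E$ of a model $K$, we have $\acl(E)=K\cap\ol E$.
\end{enumerate}
\end{prop}

\begin{proof}
\textit{(1)} We may assume that the isomorphism is the identity on $E$ and that the two models are free over $E$. Their compositum is admissible by Proposition~\ref{prop_amalg}, so it embeds in a third model. We conclude by model completeness.

\textit{(2)} Let $F$ be the given extension. By Theorem~\ref{thm_mc} it has a small regular extension $K'\models\SXF$. By \textit{(1)}, $K'$ embeds elementarily in $K$ over $E$. The image of $F$ is closed.

\textit{(3)} We may assume that $E$ is closed and that $K$ is a monster model. Let $a\in K\setminus E$ and $B=K\cap\ol{E(a)}$. The compositum of $m$ free copies of $B$ over $E$ is admissible, and it is regular over each copy. By \textit{(2)} and \textit{(1)}, $\tp(a/E)$ has at least $m$ realisations. As $m$ is arbitrary, $a\notin\acl(E)$.
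\end{proof}

\begin{cor}\label{cor_dec}
The completions of $\SXF$ are determined by the isomorphism type of $K\cap\ol\Q$. There is a completion in which $K\cap\ol\Q=\Q$, and it is decidable.
\end{cor}

\begin{proof}
The first assertion is a case of Proposition~\ref{prop_types} \textit{(1)}. The completion exists by Proposition~\ref{prop_nvl} \textit{(1)} and Theorem~\ref{thm_mc}. It is axiomatised over $\SXF$ by saying that no irreducible polynomial over $\Q$ of degree at least $2$ has a root. A complete recursively axiomatised theory is decidable.
\end{proof}

Together with Proposition~\ref{prop_nvl} \textit{(3)}, this proves \textit{(1)}--\textit{(3)} of the main theorem.

\section{Points of small degree over three fields}\label{sec_three}

In this section $A$, $B$ and $C$ are algebraically closed fields, free over an algebraically closed subfield $k$. We put
$$\Omega=\ol{BC},\qquad R=\ol{AB}\cdot\ol{AC},\qquad N=R\,\Omega .$$
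The following well-known fact (see~\cite[1.9]{CH}) is the multiplicative form of the identity $(\ol{AB}+\ol{AC})\cap\ol{BC}=B+C$, which is used for $\ACFG$.

\begin{fact}\label{fact_int}
$R\cap\Omega=BC$. Hence $R$ and $\Omega$ are linearly disjoint over $BC$, and restriction identifies $\Gal(N/R)$ with $\Gal(\Omega/BC)$.
\end{fact}

Indeed, the type of $A$ over $\Omega$ in the sense of algebraically closed fields is finitely satisfiable in $k$. So in an expression of an element of $R\cap\Omega$, the parameters from $A$ can be moved into $k$. Our goal is the following.

\begin{thm}\label{thm_three}
Let $P$ be a point of $X_0(\ell_n)$ or of $U_n$, of degree at most $n$ over $N$. Then $P$ is defined over $\ol{AB}$, over $\ol{AC}$ or over $\ol{BC}$.
\end{thm}

\subsection{Inertia and the Jacobian}\label{sub_inertia}

In this subsection we assume that $A=\ol{k(a)}$, $B=\ol{k(b)}$ and $C=\ol{k(c)}$ have transcendence degree one over $k$. We write $J=J_0(\ell_n)$.

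Call a valuation $v$ of $\Omega=\ol{B(c)}$ \emph{moving} if it is trivial on $B$ and $v(c-q)>0$ for some $q\in B\setminus k$. Its residue field is $B$. As $q$ is transcendental over $k$, the valuation is trivial on $C$, and the residue map induces an isomorphism from $C$ onto $B$.

Let $I_v\subseteq\Gal(\Omega/B(c))$ be the inertia group of $v$. It maps $C$ to itself and acts trivially on residues, so it fixes $C$ pointwise. Thus $I_v\subseteq\Gal(\Omega/BC)=\Gal(N/R)$.

\begin{lm}\label{lm_gen}
The groups $I_v$, for $v$ moving, generate a dense subgroup of $\Gal(N/R)$.
\end{lm}

\begin{proof}
A finite extension of $B(c)$ fixed by all these groups is a cover of $\mathbb P^1_B$ branched only over $k$-points. In characteristic $0$ such a cover is defined over $k$~\cite[XIII.4.6]{SGA}. So the extension is contained in $BC$.
\end{proof}

\begin{lm}\label{lm_inertia}
If $v$ is moving, $h\in I_v$ and $Q\in J(N)$, then $hQ-Q\in J(\Omega)$.
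\end{lm}

\begin{proof}
Let $Q'=hQ-Q$, and suppose that $Q'\notin J(\Omega)$. As $J$ is projective and defined over $k$, a valuation $w$ of $\ol N$ extending $v$, with residue field $\kappa$, gives a reduction homomorphism $J(\ol N)\to J(\kappa)$.

\begin{claim}
We can choose $w$ so that the reduction of $Q'$ is not in $J(B)$.
\end{claim}

\begin{proof}[Proof of the claim]
Since $N$ has transcendence degree one over $\Omega$, the locus of $Q'$ over $\Omega$ is a curve $Z$. It is defined over a finite extension $\Omega_0$ of $B(c)$, on which $v$ is discrete. The closure of $Z$ in $J$ over the valuation ring of $\Omega_0$ is flat and proper, so its special fibre has dimension one. Choose a valuation of $\Omega_0(Q')$ centred at the generic point of a curve in this fibre. It agrees with $v$ on $\Omega_0$. As $\Omega_0(Q')$ and $\Omega$ are linearly disjoint over $\Omega_0$, the two valuations have a common extension $w$ to $\ol N$.
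\end{proof}

Fix such a $w$. We obtain a contradiction in each of two cases.

\emph{Case 1: $w$ is trivial on $B(a)$.} Then $w$ is trivial on $\ol{AB}$. The residue of $a$ is transcendental over $B$ and the residue of $c$ is $q$, so these two residues are free over $k$. Hence $w$ is also trivial on $\ol{AC}$.

Let $I_w\subseteq\Gal(\ol N/B(a,c))$ be the inertia group of $w$. It maps each of $\ol{AB}$ and $\ol{AC}$ to itself and acts trivially on residues. So it fixes $R$ pointwise. On both $B(c)$ and $B(a,c)$, the valuation is the $(c-q)$-adic one. As the residue characteristic is $0$, both $I_w$ and $I_v$ are identified with $\varprojlim\mu_m$ through their action on the roots of $c-q$. Hence restriction maps $I_w$ onto $I_v$.

It follows that $h\in\Gal(N/R)$ is the restriction of an element of $I_w$. So $hQ$ and $Q$ have the same reduction, and $Q'$ reduces to $0$. This contradicts the choice of $w$.

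\emph{Case 2: $w$ is not trivial on $B(a)$.} Replacing $a$ by $1/a$ if necessary, we have $w(a-r_1)>0$ for some $r_1\in B$. Let $r_2\in C$ have residue $r_1$. Then $w$ is the $(a-r_1)$-adic valuation on $B(a)$ and the $(a-r_2)$-adic valuation on $C(a)$.

Let $H\subseteq\ol N$ be the henselisation of $\Omega(a)$ at $w$. It contains the henselisations of $B(a)$ and of $C(a)$. By Puiseux's theorem, $\ol{AB}$ and $\ol{AC}$ are generated over these by the roots of $a-r_1$ and of $a-r_2$ respectively. Therefore
$$N\subseteq H':=H\big((a-r_1)^{1/m},\,(a-r_2)^{1/m}\mid m\geq1\big).$$

By the choice of $w$, the residue field of $\Omega(a)$ is transcendental over $B$. As $\Omega$ is algebraically closed, $w$ is then the Gauss valuation of $\Omega(a)$ with respect to some $\tau=(a-\alpha)/\beta$, where $\alpha,\beta\in\Omega$. Its residue field is $B(\bar\tau)$. So $a-r_i=\beta_iu_i$, where $\beta_i\in\Omega$ and $u_i$ is a unit whose residue $\bar u_i$ is a polynomial of degree at most one in $\bar\tau$. All roots of $\beta_i$ lie in $\Omega$, so $H'$ is generated over $H$ by the roots of $u_1$ and $u_2$. Its residue field is therefore the union of the fields
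$$B\big(\bar\tau,\ \bar u_1^{1/m},\ \bar u_2^{1/m}\big),\qquad m\geq1 .$$
If $\bar u_1$ and $\bar u_2$ are nonconstant and not proportional, then $\lambda_1\bar u_1+\lambda_2\bar u_2=1$ for some $\lambda_1,\lambda_2\in B^\times$, and this is the function field of a Fermat curve. Otherwise it is a rational function field. By Fact~\ref{fact_mod} \textit{(3)}, the reduction of $Q'$ lies in $J(B)$. This again contradicts the choice of $w$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_three}}

As in Lemma~\ref{lm_two}, we may assume that $P$ lies on $X=X_0(\ell_n)$. Suppose that it is defined over none of the three fields.

Choose transcendence bases of $A$, $B$ and $C$ over $k$. There is a smallest subset of their union over which, together with $k$, the point $P$ is algebraic. This subset meets each of the three bases, say in $a$, $b$ and $c$. Replace $k$ by the algebraic closure $k'$ of the field generated over $k$ by all the other basis elements. Replace $A$, $B$, $C$ by $\ol{k'(a)}$, $\ol{k'(b)}$, $\ol{k'(c)}$. This enlarges $N$, and $P$ remains a counterexample. So we are in the setting of Subsection~\ref{sub_inertia}.

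Let $D$ be the sum of the conjugates of $P$ over $N$. No point of $D$ is defined over $\Omega$. Let $v$ be moving and $h\in I_v$. Then no point of $hD$ is defined over $\Omega$ either, and Lemma~\ref{lm_inertia} shows that the class of $hD-D$ lies in $J(\Omega)$.

Let $\sigma$ be an $\Omega$-isomorphism from $\ol N$ onto a field free from $\ol N$ over $\Omega$. Then $hD-D$ and $\sigma hD-\sigma D$ have the same class, so~\eqref{eq_gon} gives
$$hD+\sigma D=D+\sigma hD .$$
No point of $\sigma D$ or of $\sigma hD$ is defined over $\ol N$. Comparing the points defined over $\ol N$, we get $hD=D$.

By Lemma~\ref{lm_gen}, $D$ is fixed by $\Gal(N/R)$. So $P$ has degree at most $n$ over $R$. The fields $\ol{AB}$ and $\ol{AC}$ are free over $A$. By Lemma~\ref{lm_two}, $P$ is defined over one of them, a contradiction. \qed

\begin{rk}
The theorem fails for Fermat curves, whatever their gonality. The point with coordinates $\big(\frac{a-b}{a-c}\big)^{1/m}$ and $\big(\frac{b-c}{a-c}\big)^{1/m}$ lies on $x^m+y^m=1$. It is defined over $N$ but over none of the three factors. This is the reason for Fact~\ref{fact_mod} \textit{(3)}.
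\end{rk}

\section{Independence in $\SXF$}\label{sec_ind}

We work in a monster model $K$ of a completion of $\SXF$.

\subsection{Weak and strong independence}

\begin{df}
Let $A$ and $B$ be closed subfields of $K$ containing a closed subfield $E$. We define
\begin{align*}
A\ind^{w}_E B&\iff A,B\text{ are free over $E$ and }K\cap\ol A\,\ol B=AB,\\
A\ind^{st}_E B&\iff A,B\text{ are free over $E$ and }K\cap\ol{AB}=AB .
\end{align*}
For tuples, $a\ind^w_Eb$ means $\acl(Ea)\ind^w_E\acl(Eb)$.
\end{df}

Both relations are invariant and symmetric, and the second implies the first. By Propositions~\ref{prop_amalg} and~\ref{prop_types}, a type over $E$ has exactly one strongly independent extension to $B$. The weak relation has the following Galois-theoretic form.

\begin{lm}\label{lm_gal}
For closed subfields $A$ and $B$ that are free over a common closed subfield $E$, the following are equivalent.
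\begin{enumerate}
\item $A\ind^w_EB$;
\item restriction maps $\Gal(K)$ onto $\Gal(A)\times_{\Gal(E)}\Gal(B)$;
\item $K\ol A\cap K\ol B=K\ol E$.
\end{enumerate}
\end{lm}

\begin{proof}
The fields $\ol A$ and $\ol B$ are linearly disjoint over $\ol E$, so the fibre product in \textit{(2)} is $\Gal(\ol A\,\ol B/AB)$. The image of $\Gal(K)$ is the subgroup that fixes $K\cap\ol A\,\ol B$. This gives the equivalence of \textit{(1)} and \textit{(2)}.

By regularity, $\Gal(K\ol A/K)=\Gal(A)$, and likewise for $B$ and $E$. So the image of $\Gal(K)$ is also the fibre product of $\Gal(A)$ and $\Gal(B)$ over $\Gal\big((K\ol A\cap K\ol B)/K\big)$. This gives the equivalence of \textit{(2)} and \textit{(3)}.
\end{proof}

\begin{lm}\label{lm_coheir}
If $M\prec K$ and $\tp(a/Mb)$ is finitely satisfiable in $M$, then $a\ind^w_Mb$.
\end{lm}

\begin{proof}
Let $A=\acl(Ma)$ and $B=\acl(Mb)$. All extensions of $\tp(a/Mb)$ to $B$ are conjugate over $Mb$, so $\tp(a/B)$ is finitely satisfiable in $M$. Suppose that $\sum_ib_if_i(a)=0$, where the $b_i\in B$ are linearly independent over $M$ and the $f_i$ are polynomials over $M$. Finite satisfiability forces $f_i(a)=0$ for all $i$. So $A$ and $B$ are free over $M$.

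Let $L\subseteq K\ol A\cap K\ol B$ be finite over $K$. By regularity, $L=K(\alpha)=K(\beta)$ with $\alpha\in\ol A$ and $\beta\in\ol B$, and the minimal polynomial of $\beta$ over $K$ has its coefficients in $B$. Choose $p(x,Z)$ over $M$ with $p(a,Z)\neq0$ and $p(a,\alpha)=0$. A formula over $B$ says that $p(x,Z)$ is nonzero and has an irreducible factor defining an extension of $K$ isomorphic to $K(\beta)$. It holds of $a$, hence of a tuple from $M$. So $L\subseteq K\ol M$, and Lemma~\ref{lm_gal} applies.
\end{proof}

\subsection{The independence theorem and Kim-independence}

\begin{thm}\label{thm_it}
Let $A$ and $B$ be closed subfields containing a closed subfield $E$. Assume that
$$c_1\equiv_Ec_2,\qquad A\ind^w_EB,\qquad c_1\ind^w_EA,\qquad c_2\ind^w_EB .$$
Then there is $c$ such that $c\equiv_Ac_1$, $c\equiv_Bc_2$ and $c\ind^w_EAB$.
\end{thm}

\begin{proof}
We may assume that $c_1$ and $c_2$ enumerate closed subfields containing $E$. Let $c$ enumerate a copy $C$ of these fields over $E$, free from $K$ over $E$. By linear disjointness, the map $c_1\mapsto c$ extends to an $A$-isomorphism from $\acl(Ac_1)$ onto an algebraic extension $F_{AC}$ of $AC$. In the same way we obtain a copy $F_{BC}$ of $\acl(Bc_2)$. Put
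$$F_{AB}=\acl(AB),\qquad F=F_{AB}F_{AC}F_{BC},\qquad N=\ol{AB}\cdot\ol{AC}\cdot\ol{BC}.$$
Below, $XY$ stands for any of $AB$, $AC$, $BC$. By Lemma~\ref{lm_gal}, the group $\Gal(F_{XY})$ maps onto $\Gal(X)\times_{\Gal(E)}\Gal(Y)$. The first step follows Chatzidakis' argument for PAC fields~\cite{Cha}.

\begin{claim}
$F$ is regular over each $F_{XY}$, and $\Gal(F)$ maps onto $\Gal(F_{AB})\times_{\Gal(E)}\Gal(C)$.
\end{claim}

\begin{proof}[Proof of the claim]
Let $g_{BC}\in\Gal(F_{BC})$, and let $g_A\in\Gal(A)$ agree with it on $\ol E$. Choose $g_{AB}\in\Gal(F_{AB})$ and $g_{AC}\in\Gal(F_{AC})$ that extend $g_A$ and agree with $g_{BC}$ on $\ol B$ and on $\ol C$ respectively.

The fields $\ol{AB}$ and $\ol{AC}$ are linearly disjoint over $\ol A$. So $g_{AB}$ and $g_{AC}$ have a common extension to their compositum, and it agrees with $g_{BC}$ on $\ol B\,\ol C$. By Fact~\ref{fact_int}, all three maps extend to one automorphism of $N$. This automorphism fixes $F$.

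Hence $\Gal(F)$ maps onto $\Gal(F_{BC})\times_{\Gal(E)}\Gal(A)$. As $A/E$ is regular, it maps onto $\Gal(F_{BC})$, which means that $F/F_{BC}$ is regular. The argument is symmetric in $A$, $B$ and $C$.
\end{proof}

We show that $F$ is admissible. Suppose that $P\in U_n$ has degree at most $n$ over $F$, and hence over $N$. By Theorem~\ref{thm_three}, applied to $\ol A$, $\ol B$, $\ol C$ over $\ol E$, the point $P$ is algebraic over some $F_{XY}$. By the claim it has degree at most $n$ over $F_{XY}$. This is impossible, since $F_{XY}$ is isomorphic to a subfield of $K$.

By Proposition~\ref{prop_types} \textit{(2)}, we may now embed $F$ over $F_{AB}$ as a closed subfield of $K$. Then $F_{AC}$ and $F_{BC}$ are closed, so $c\equiv_Ac_1$ and $c\equiv_Bc_2$ by Proposition~\ref{prop_types} \textit{(1)}. Finally, $c\ind^w_EAB$ by the claim and Lemma~\ref{lm_gal}.
\end{proof}

\begin{fact}\label{fact_nsop}
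\begin{enumerate}
\item (Chernikov and Ramsey~\cite[Theorem 5.7]{CR}.) A complete theory is $\NSOP_1$ if it satisfies the following over every model $M$. Suppose that $b_0c_0\equiv_Mb_1c_1$, that each $\tp(b_i/Mc_i)$ is an heir over $M$, and that $\tp(c_0/Mc_1)$ is an heir over $M$. Then there is $b$ with $bc_0\equiv_Mbc_1\equiv_Mb_0c_0$.
\item (Kaplan and Ramsey~\cite[Section 3]{KR}.) In an $\NSOP_1$ theory, let $(b_i)_{i<\omega}$ be a Morley sequence over a model $M$ in a global coheir of $\tp(b/M)$. Then $a$ is Kim-independent from $b$ over $M$ if and only if there is $a'$ with $a'b_i\equiv_Mab$ for all $i$.
\end{enumerate}
\end{fact}

\begin{thm}\label{thm_nsop}
Every completion of $\SXF$ is $\NSOP_1$. Over models, Kim-independence is $\ind^w$.
\end{thm}

\begin{proof}
By Lemma~\ref{lm_coheir} and symmetry, heirs and coheirs over a model are weakly independent. So Theorem~\ref{thm_it} gives the condition of Fact~\ref{fact_nsop} \textit{(1)}.

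Let $a$ and $b$ be finite tuples, and let $(b_i)_{i<\omega}$ be as in Fact~\ref{fact_nsop} \textit{(2)}. By Lemma~\ref{lm_coheir}, we have $b_i\ind^w_Mb_{<i}$ for all $i$.

Assume that $a\ind^w_Mb$. By induction on $m$, Theorem~\ref{thm_it} gives $a_m$ such that $a_m\ind^w_Mb_{\leq m}$ and $a_mb_i\equiv_Mab$ for all $i\leq m$. By compactness, $a$ is Kim-independent from $b$ over $M$.

Conversely, assume that $a'b_i\equiv_Mab$ for all $i$. The $b_i$ are free over $M$, so $a'$ is free from all but finitely many of them. Hence $a$ and $b$ are free over $M$. Let $L\subseteq K\ol{M(a)}\cap K\ol{M(b)}$ be finite over $K$. It is contained in the splitting field over $K$ of a nonzero polynomial $p(a,Z)$, with $p$ over $M$.

Let $\sigma_i$ be an automorphism of $K$ over $M$ sending $ab$ to $a'b_i$, extended to $\ol K$. The fields $\sigma_iL$ all lie in the splitting field of $p(a',Z)$ over $K$, so $\sigma_iL=\sigma_{i'}L$ for some $i\neq i'$. This field is contained in $K\ol{M(b_i)}\cap K\ol{M(b_{i'})}$, which equals $K\ol M$ by Lemmas~\ref{lm_coheir} and~\ref{lm_gal}. So $L\subseteq K\ol M$, and $a\ind^w_Mb$ by Lemma~\ref{lm_gal}.
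\end{proof}

This completes the proof of the main theorem. A finite extension of a field is interpretable in it, so we also obtain the following.

\begin{cor}
There is an infinite field all of whose finite extensions are decidable, $\NSOP_1$ and not large.
\end{cor}

\subsection{Comparison with other generic constructions}

~

\noindent\textbf{Base monotonicity.} In $\ACFG$, weak independence fails base monotonicity~\cite{dE}. The same happens here.

\begin{ex}
Let $a,b,c$ be free over a model $M$, and let $z^2=(a+c)(b+c)$. The field $M(a,b,c,z)$ is purely transcendental over each of $M$, $M(a,c)$ and $M(b,c)$. By Propositions~\ref{prop_nvl} and~\ref{prop_types}, we may regard it as a closed subfield of $K$.

The compositum $\ol{M(a)}\cdot\ol{M(b,c)}$ is unramified along $a+c=0$, so it does not contain $z$. Hence $a\ind^w_Mbc$, and this independence is not strong. On the other hand $z\in\ol{M(a,c)}\cdot\ol{M(b,c)}$, so $a$ and $b$ are not weakly independent over $M(c)$.
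\end{ex}

\noindent\textbf{The tree property.} Like the curve-excluding fields~\cite{JY}, the models of $\SXF$ have $\mathrm{TP}_2$, so they are not simple. Embed a purely transcendental extension $F=M(a_i,b_{im}\mid i,m<\omega)$ of a model $M$ as a closed subfield of $K$. Consider the formulas saying that $b_{im}(x+a_i)$ is a nonzero square.

For fixed $i$ they are pairwise inconsistent, because $b_{im}/b_{im'}$ is not a square for $m\neq m'$. Given $\eta:\omega\to\omega$, adjoin to $F$ a transcendental $x$ and elements $y_i$ with $y_i^2=b_{i\eta(i)}(x+a_i)$. The resulting field is regular over $F$ and purely transcendental over $M$. So it embeds in $K$ over $F$, and the formulas along $\eta$ are consistent.

\medskip
\noindent\textbf{Virtual largeness.} The main theorem shows that decidability, model completeness and $\NSOP_1$ do not imply virtual largeness, even when taken together. Our models have infinitely many quadratic extensions once they are saturated, and Lemma~\ref{lm_inertia} depends on tame ramification. So the method leaves the following open.

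\begin{question}
Is there an infinite field with simple theory that is not virtually large?
\end{question}

\begin{question}
Is there an infinite $\NSOP_1$ field of positive characteristic that is not virtually large?
\end{question}

\begin{thebibliography}{99}

\bibitem{Abr} D.~Abramovich, \emph{A linear lower bound on the gonality of modular curves}, Internat. Math. Res. Notices (1996), no.~20, 1005--1011.

\bibitem{Cha} Z.~Chatzidakis, \emph{Properties of forking in $\omega$-free pseudo-algebraically closed fields}, J. Symbolic Logic 67 (2002), 957--996.

\bibitem{CH} Z.~Chatzidakis and E.~Hrushovski, \emph{Model theory of difference fields}, Trans. Amer. Math. Soc. 351 (1999), 2997--3071.

\bibitem{CR} A.~Chernikov and N.~Ramsey, \emph{On model-theoretic tree properties}, J. Math. Log. 16 (2016), 1650009.

\bibitem{dE} C.~d'Elb\'ee, \emph{Forking, imaginaries and other features of $\ACFG$}, arXiv:1812.09378.

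\bibitem{DR} P.~Deligne and M.~Rapoport, \emph{Les sch\'emas de modules de courbes elliptiques}, in Modular functions of one variable II, Lecture Notes in Math. 349, Springer, 1973.

\bibitem{Fre} G.~Frey, \emph{Curves with infinitely many points of fixed degree}, Israel J. Math. 85 (1994), 79--83.

\bibitem{SGA} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental (SGA 1)}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem{Hei} J.~Heintz, \emph{Definability and fast quantifier elimination in algebraically closed fields}, Theoret. Comput. Sci. 24 (1983), 239--277.

\bibitem{JTWY} W.~Johnson, C.-M.~Tran, E.~Walsberg and J.~Ye, \emph{The \'etale-open topology and the stable fields conjecture}, J. Eur. Math. Soc. 26 (2024).

\bibitem{JY} W.~Johnson and J.~Ye, \emph{Curve-excluding fields}, arXiv:2303.06063.

\bibitem{JK} M.~Junker and J.~Koenigsmann, \emph{Schlanke K\"orper (slim fields)}, J. Symbolic Logic 75 (2010), 481--500.

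\bibitem{KMW} E.~Kaplan, A.~Matthews and E.~Walsberg, \emph{Building trees in large fields}, arXiv:2607.16942.

\bibitem{KR} I.~Kaplan and N.~Ramsey, \emph{On Kim-independence}, J. Eur. Math. Soc. 22 (2020), 1423--1474.

\bibitem{KoR} N.~Koblitz and D.~Rohrlich, \emph{Simple factors in the Jacobian of a Fermat curve}, Canad. J. Math. 30 (1978), 1183--1205.

\bibitem{Lan} S.~Lang, \emph{Abelian varieties}, Interscience, 1959.

\bibitem{Mer} L.~Merel, \emph{Bornes pour la torsion des courbes elliptiques sur les corps de nombres}, Invent. Math. 124 (1996), 437--449.

\bibitem{PW} A.~Pillay and E.~Walsberg, \emph{Galois groups of large simple fields}, with an appendix by P.~Dittmann, Model Theory 2 (2023), no.~2.

\bibitem{Pop} F.~Pop, \emph{Embedding problems over large fields}, Ann. of Math. 144 (1996), 1--34.

\bibitem{ST} J.-P.~Serre and J.~Tate, \emph{Good reduction of abelian varieties}, Ann. of Math. 88 (1968), 492--517.

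\bibitem{Sti} H.~Stichtenoth, \emph{Algebraic function fields and codes}, second edition, Springer, 2009.

\bibitem{SY} M.~Szachniewicz and J.~Ye, \emph{Hyperbolicity and model-complete fields}, arXiv:2403.15300.

\bibitem{Voj} P.~Vojta, \emph{A generalization of theorems of Faltings and Thue--Siegel--Roth--Wirsing}, J. Amer. Math. Soc. 5 (1992), 763--804.

\end{thebibliography}

\end{document}
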